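\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Singularity of random symmetric matrices]{Singularity of random symmetric matrices:\\ a power saving at the sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a uniformly random symmetric $n\times n$ sign matrix is singular with probability at most $2^{-n+n^{1-\delta}}$, where $\delta>0$ is an absolute constant. The best previous bound was $2^{-n+o(n)}$. More generally, for every fixed $k$, the corank is at least $k$ with probability $2^{-kn+O(n^{1-\delta})}$, and the same is true of the adjacency matrix of $G(n,1/2)$. The main new tool is a container lemma for subspaces which contain many vertices of the cube.
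\end{abstract}

\maketitle

\section{Introduction}

How likely is a random sign matrix to be singular? When all $n^2$ entries are independent, Koml\'os \cite{Kom} showed that the probability tends to zero, Kahn, Koml\'os and Szemer\'edi \cite{KKS} showed that it is exponentially small, and Tikhomirov \cite{Tik} found the rate $(1/2+o(1))^n$. The asymptotic $(2+o(1))n^22^{-n}$ was recently obtained by Hu, Song and Wu \cite{HSW}.

Here we study $M_n$, a uniformly random \emph{symmetric} $n\times n$ matrix with entries in $\{-1,1\}$. Two given rows agree with probability $2^{-n}$, and it is conjectured that $\PP(\det M_n=0)=\Theta(n^22^{-n})$. Costello, Tao and Vu \cite{CTV} proved that this probability tends to zero. Their bound was improved by Nguyen \cite{Ngu}, Vershynin \cite{Ver}, Ferber and Jain \cite{FJ}, Campos, Mattos, Morris and Morrison \cite{CMMM}, and Jain, Sah and Sawhney \cite{JSS}. Campos, Jenssen, Michelen and Sahasrabudhe obtained $\exp(-c\sqrt{n\log n})$ in \cite{CJMS1}, and then $e^{-cn}$ in \cite{CJMS2}. Bounds of the form $e^{-ckn}$ for corank $k$ are due to Han \cite{Han}; see also Liang, Yu and Yu \cite{LYY}.

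In October 2026, a preprint of OpenAI \cite{OA1} established the sharp rate
\[ \PP(\det M_n=0)=2^{-n+o(n)}, \]
and a companion \cite{OA2} treated biased signs. The term $o(n)$ is not quantified in that theorem, and the main estimates behind it carry errors of the form $n(\log\log n)^{-C}$ in the exponent. We save a power of $n$, and we do so for every fixed corank.

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ such that, for every $k\geq1$ and all $n\geq n_0(k)$,
\[ \PP(\rk M_n\leq n-k)\leq 2^{-kn+n^{1-\delta}}. \]
In particular, $\PP(\det M_n=0)\leq 2^{-n+n^{1-\delta}}$ for large $n$. The same bounds hold for the adjacency matrix of $G(n,1/2)$.
\end{theorem}

The event that $k+1$ given rows agree (or that $k$ given vertices are isolated) has probability $\Omega_k(2^{-kn})$, so the term $-kn$ is best possible. To our knowledge, the exponential rate was not previously known for any $k\geq2$. Our $\delta$ is very small, and we do not prove the conjectured order $n^22^{-n}$.

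We work with \emph{binary matrices}. By this we mean a symmetric $n\times n$ matrix $A=A_n$ whose entries above the diagonal are independent and uniform in $\{0,1\}$, and whose diagonal is an arbitrary fixed vector in $\{0,1\}^n$. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $2^{-\omega(n)}$, uniformly in the diagonal. Theorem~\ref{thm:main} rests on the following Littlewood--Offord type theorem, in which the lattice may be chosen after seeing the matrix.

\begin{theorem}\label{thm:lattice}
For every $\tau>0$ there is $\delta>0$ such that, w.o.p., a binary matrix $A$ either is singular or has both of the following properties.
\begin{enumerate}[\rm(i)]
\item If $K$ is a lattice with $A\Z^n\subseteq K\subseteq\Z^n$ and $[\Z^n:K]\geq n^{\tau n}$, then every coset of $K$ contains at most $2^{n^{1-\delta}}$ points of $\{0,1\}^n$.
\item If $|\det A|\leq n^{n/4}$, then at most $2^{n^{1-\delta}}$ points $x\in\{0,1\}^n$ satisfy $\|A^{-1}x\|_\infty\leq1$.
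\end{enumerate}
\end{theorem}

The closest earlier result is in \cite[Section 4]{OA2}. It is a version of (i) which allows $\tau$ to decay like a power of $1/\log\log n$, and gives the bound $2^{\alpha n}$ for each fixed $\alpha>0$.

Theorem~\ref{thm:lattice} is proved in Section~\ref{sec:lattice} by means of a container lemma, apart from a Fourier-analytic step that is carried out in Section~\ref{sec:fourier}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}.

\subsection{Discussion of proof}

A matrix of corank $k$ is obtained from a nonsingular principal submatrix by adding $k$ rows and columns of a special kind. For nonsingular $A$, call $x_1,\ldots,x_k\in\{0,1\}^n$ an \emph{admissible tuple} if
\[ x_i^TA^{-1}x_j\in\Z\qquad\text{and}\qquad\|A^{-1}x_i\|_\infty\leq1\qquad\text{for all }i,j. \]
Let $N_k(A)$ be the number of admissible tuples, and put $N_k(A)=0$ if $A$ is singular. Write $E_{n,k}$ and $p_n$ for the maxima, over the choice of diagonal, of $\E N_k(A_n)$ and $\PP(\det A_n=0)$.

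\begin{lemma}\label{lem:redux}
For fixed $k\geq 1$,
\[ \PP(\rk A_n\leq n-k)\leq 2^{-kn+n^{2/3}}\max_{n-n^{3/5}\leq m<n}E_{m,k}+2^{-\omega(n)}. \]
\end{lemma}

Theorem~\ref{thm:main} follows from this lemma and the next theorem by a short induction.

\begin{theorem}\label{thm:count}
There is an absolute constant $\delta>0$ such that, for fixed $k\geq1$ and large $n$,
\[ E_{n,k}\leq 2^{kn^{1-\delta}}+n2^{0.85n}p_{n-1}+2. \]
\end{theorem}

To prove Theorem~\ref{thm:count} we look at the group $\Z^n/A\Z^n$. If it is small, we apply Theorem~\ref{thm:lattice}(ii). If it is large and not too far from cyclic, then the condition $x^TA^{-1}x\in\Z$ confines $x$ to one lattice of large index, and we apply Theorem~\ref{thm:lattice}(i). In all other cases we show that $A$ itself is unlikely. For this we delete a bounded number of rows and columns, chosen so that the deleted columns lie in a lattice of large index attached to the remaining matrix.

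As for Theorem~\ref{thm:lattice}, a counterexample gives a subspace $F$, of dimension $r\geq n^{1-\delta}/2$, that is rich in points of the cube. It also gives many $y\in\R^n/\Z^n$ that are nearly orthogonal to $F$ and satisfy $Ay\approx0$. For a given $F$ this has probability $e^{-cr^2}$, which is too large for a union bound over all $F$. The container lemma replaces $F$ by one of only $e^{c'r^2}$ subspaces, with $c'$ as small as we like. Each container is determined by a small ``fingerprint'' of cube points, restricted to at most $3r$ coordinates, together with some cheap additional data.

\medskip
\noindent\textbf{Remark.} We use no result of \cite{OA1,OA2} as a black box, but we owe the framework to those papers. This includes the passage to binary matrices and admissible columns, the pairing on $\Z^n/A\Z^n$, and the study of this group under deletion of indices. It also includes the use of robust sets with the reverse Minkowski theorem, the covering of subspaces by minimising height plus a dimension penalty, and the idea of testing dual vectors that lie near a covering subspace. The cover in \cite[Theorem 4.1]{OA1} has size $2^{n^2(\log\log n)^{-C}}$ and applies to heights up to $\exp(n(\log\log n)^{C'})$, and neither is enough for a power saving. The new steps here are the container lemma (Lemma~\ref{lem:container}), the construction in Lemma~\ref{lem:dyadic}, Theorem~\ref{thm:lattice}(ii), and the bounded deletion argument (Lemma~\ref{lem:delete}), which replaces the long chains of minors in \cite{OA1}. Fingerprints come from the method of hypergraph containers \cite{BMS,ST}, which was brought to this problem in \cite{CMMM}. Our way of choosing them is modelled on the greedy algorithm of \cite{CJMS1}.

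\section{Proof of Theorem~\ref{thm:lattice}}\label{sec:lattice}

Throughout, $n$ is large in terms of all fixed parameters. We write $\|\cdot\|$ for the Euclidean norm and $P_V$ for orthogonal projection onto $V$. For $J\subseteq[n]$, the restrictions of a vector $x$ and of a set $S$ to the coordinates in $J$ are $x_J$ and $S_J$. On $\T^n=\R^n/\Z^n$, norms and distances are the quotient ones, and $\T_V$ is the image of a subspace $V$.

We begin with some standard geometry of numbers; see \cite[Chapter I]{Sch} for heights. Sublattices may have any rank, and $\det\{0\}=1$. If $\Lambda_0$ is a primitive sublattice of $\Lambda$, we identify $\Lambda/\Lambda_0$ with the projection of $\Lambda$ orthogonal to $\Lambda_0$. It has determinant $\det\Lambda/\det\Lambda_0$, and the primitive sublattices of the dual $\Lambda^*$ are the duals of these quotients.

The \emph{height} of a rational subspace $V\subseteq\R^n$ is $H(V)=\det(V\cap\Z^n)\geq1$, and we put $h(V)=\log_nH(V)$. In this section all subspaces whose height we consider are rational. There are finitely many subspaces of bounded height, $H(V^\perp)=H(V)$, and $(V\cap\Z^n)^*=P_V\Z^n$. For every $a$, the function $f_a(V):=h(V)+a\dim V$ is submodular:
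\begin{equation}\label{eq:submod}
f_a(V+V')+f_a(V\cap V')\leq f_a(V)+f_a(V').
\end{equation}
Taking $a=0$ and $V'=\R^{[n]\setminus J}$ shows that $h(V_J)\leq h(V)$. For $V\subseteq W$, let
\[ \cN(V,W):=P_W(V^\perp\cap\Z^n)=P_W\Z^n\cap V^\perp. \]
This is the quotient of $V^\perp\cap\Z^n$ by $W^\perp\cap\Z^n$. So it has rank $\dim W-\dim V$ and determinant $H(V)/H(W)$, and its primitive sublattices are the $\cN(V',W)$ with $V\subseteq V'\subseteq W$. We use the same notation inside $\R^J$, always with logarithms to base $n$.

The reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite[Theorem 1.2]{RS} says that if all sublattices of a rank $d$ lattice $\Lambda$ have determinant at least $1$, then $\sum_{x\in\Lambda}e^{-\pi t^2\|x\|^2}\leq3/2$ for $t=10(\log d+2)$. By scaling, if $\rk\Lambda\leq n$ and every sublattice $\Lambda'$ has $\det\Lambda'\geq s^{\rk\Lambda'}$, then
\begin{equation}\label{eq:RM}
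|\{x\in\Lambda:\|x\|\leq R\}|\leq2\exp\big(400(R\log n/s)^2\big).
\end{equation}

Fix $0<\delta\leq1/1000$ and put $\rho=n^{-\delta}/2$. Adapting \cite{OA1}, we call $S\subseteq\{-1,0,1\}^n$ \emph{$\delta$-robust} if $0\in S$, the span $F$ of $S$ has dimension at least $n^{1-\delta}/2$, and for every $d$, each affine subspace of codimension $d$ in $F$ contains at most $2^{-\rho d}|S|$ points of $S$.

\begin{lemma}\label{lem:robust}
\begin{enumerate}[\rm(a)]
\item If $S_1\subseteq\{0,1\}^n$ and $|S_1|\geq2^{n^{1-\delta}}$, then $S_1-x_0$ contains a $\delta$-robust set for some $x_0\in S_1$.
\item Let $S$ be $\delta$-robust, with span $F$ of dimension $r$. Let $\Phi$ be an injective linear map from $F$ to a Euclidean space with $\|\Phi x\|\leq3\sqrt n$ for $x\in S$, and let $\Lambda\supseteq\Phi(S)$ be a lattice of rank $r$. Then $\det\Lambda\leq n^{3\delta r}$, and $\Lambda^*$ has at most $\exp(n^{3/4})$ vectors of length at most $n^{1/10}$.
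\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose an affine subspace $F_0$ maximising $|S_1\cap F_0|2^{-\rho\dim F_0}$. Comparison with $\R^n$ gives $2^{\dim F_0}\geq|S_1\cap F_0|\geq2^{n^{1-\delta}/2}$. Comparison with the affine subspaces of $F_0$ shows that $(S_1\cap F_0)-x_0$ is robust for any $x_0\in S_1\cap F_0$.

(b) Given $1\leq s\leq n^{1/4}$, choose a sublattice $\Lambda_0$ minimising $\det\Lambda_0/s^{\rk\Lambda_0}$. It is primitive. By minimality, every sublattice of $\Lambda/\Lambda_0$ of rank $i$ has determinant at least $s^i$, and every quotient of $\Lambda_0$ of rank $i$ has determinant at most $s^i$. By \eqref{eq:RM}, the image of $\Phi(S)$ in $\Lambda/\Lambda_0$ has at most $2\exp(3600n(\log n)^2/s^2)$ points. By robustness it has at least $2^{\rho d}$ points, where $d=\rk(\Lambda/\Lambda_0)$. Hence
\[ d\leq n^{1+\delta}(\log n)^3/s^2. \]
Fix $d$ vectors of $\Phi(S)$ that are independent modulo the span of $\Lambda_0$.

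With $s=n^{2\delta}$ we have $d=o(r)$, and so $\det\Lambda\leq s^r(3\sqrt n)^d\leq n^{3\delta r}$.

Now take $s=n^{1/4}$. A vector of $\Lambda^*$ of length at most $n^{1/10}$ is determined by its projection to $\Lambda_0^*$ and its inner products with the $d$ fixed vectors. Sublattices of $\Lambda_0^*$ of rank $i$ have determinant at least $s^{-i}$, so \eqref{eq:RM} leaves at most $2\exp(400n^{7/10}(\log n)^2)$ choices for the projection. The inner products are integers of size at most $3n^{3/5}$, so there are at most $n^d$ choices for them.
\end{proof}

We now come to the container lemma.

\begin{lemma}\label{lem:container}
Fix $0<a\leq1/100$ and $0<\delta\leq\min\{a/6,1/1000\}$, and let $n^{1-\delta}/2\leq r\leq n$. There is a family $\cU_r$ of at most $\exp(400ar^2)$ subspaces of $\R^n$, each of codimension at least $r$ and height at most $n^n$, with the following property. If a $\delta$-robust set has span $F$ of dimension $r$, then there is $U\in\cU_r$ such that, for every $\eps\in(0,1)$, the torus $\T_{F^\perp}$ is covered by the $\eps$-neighbourhoods of at most
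\[ n^{3\delta r}(n/\eps)^{2\delta r/a} \]
translates of $\T_U$.
\end{lemma}

\begin{proof}
Let $S$ be the robust set. By Lemma~\ref{lem:robust}(b), $h(F)\leq3\delta r$. We construct $U$ from $S$, and let $\cU_r$ consist of all subspaces that arise.

\smallskip
\emph{Step 1: choosing coordinates.} For $J\subseteq[n]$ put
\[ g(J)=\min\{f_a(V):F_J\subseteq V\subseteq\R^J\}, \]
so that $g(\emptyset)=0$ and $g(J)\leq f_a(F)\leq3ar/2$. Choose $J$ maximising $g(J)-a|J|/2$. Then $|J|\leq3r$, and $g(J\cup\{i\})\leq g(J)+a/2$ for every $i\notin J$.

For $i\notin J$, let $\widetilde V_i$ attain $g(J\cup\{i\})$ and put $V_i=(\widetilde V_i)_J\supseteq F_J$. If $\dim\widetilde V_i>\dim V_i$, then $f_a(\widetilde V_i)\geq f_a(V_i)+a\geq g(J)+a$, which is false. So the dimensions agree, and
\begin{equation}\label{eq:Vi}
g(J)\leq f_a(V_i)\leq f_a(\widetilde V_i)\leq g(J)+a/2.
\end{equation}
Thus $\cN(\widetilde V_i,V_i\times\R)$ has rank one and determinant at most $n^{a/2}$. Its generator is the projection of an integer vector $\xi_i=c_i-q_ie_i$ orthogonal to $\widetilde V_i$, where $c_i\in\Z^J$. We have $q_i\neq0$, since otherwise $c_i\perp V_i$ and the projection would vanish. Therefore
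\begin{equation}\label{eq:xi}
\xi_i\in F^\perp,\qquad 1\leq|q_i|\leq n^{a/2},\qquad\|P_{V_i}c_i\|\leq n^{a/2}.
\end{equation}
In particular, restriction to $J$ is injective on $F$.

\smallskip
\emph{Step 2: the fingerprint.} In this step we work in $\R^J$. For $X\subseteq S_J$ put
\[ g'(X)=\min\{f_{4a}(V):X\subseteq V\subseteq\R^J\}, \]
so that $g'(\emptyset)=0$ and $g'(X)\leq f_{4a}(F_J)\leq5ar$. Choose $X$ maximising $g'(X)-|X|/20$. Then $|X|\leq100ar$, and $g'(X\cup\{x\})\leq g'(X)+1/20$ for all $x\in S_J$. Let $Z$ minimise $f_{2a}$ among subspaces containing $X$, with ties broken by a rule depending only on $J$ and $X$. Let $\Pi=\Z^J/(Z\cap\Z^J)$. By the choice of $Z$, every sublattice of $\Pi$ of rank $d$ has determinant at least $n^{-2ad}$.

Given $x\in S_J$, let $V$ attain $g'(X\cup\{x\})$. Since $V\cap Z\supseteq X$, \eqref{eq:submod} gives
\[ f_{4a}(V+Z)-f_{4a}(Z)\leq f_{4a}(V)-f_{4a}(V\cap Z)\leq1/20. \]
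So the image of $(V+Z)\cap\Z^J$ in $\Pi$ is a lattice of some rank $d$ and determinant at most $n^{1/20-4ad}$. It follows that $d\leq1/(40a)$. Nonzero vectors of $\Pi$ have length at least $n^{-2a}$. By Minkowski's second theorem, the successive minima of this lattice are therefore at most
\[ d^{d/2}n^{1/20-4ad}n^{2a(d-1)}\leq n^{1/10}. \]
By \eqref{eq:RM}, $\Pi$ has at most $\exp(n^{1/4})$ vectors of length at most $n^{1/10}$. Hence $S_J$ is covered by $\exp(O(n^{1/4}))$ subspaces, each containing $Z$ with codimension $O(1)$. One of them contains a proportion $\exp(-O(n^{1/4}))$ of $S_J$, and by robustness it meets $F_J$ in codimension $O(n^{1/4}/\rho)$. Consequently
\[ W:=F_J+Z \]
is spanned by $Z$ and at most $n^{1/3}$ elements of $S_J$. As $0\in S_J\subseteq\{-1,0,1\}^J$, the number of possible pairs $(J,W)$ is at most
\begin{equation}\label{eq:JW}
2^n\,3^{3r(100ar+n^{1/3})}\leq\exp(350ar^2).
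\end{equation}

\smallskip
\emph{Step 3: the other coordinates.} If $F_J\subseteq V\subseteq W$, then $V+Z=W$ and $V\cap Z\supseteq X$. So \eqref{eq:submod} and the choice of $Z$ give $f_{2a}(W)\leq f_{2a}(V)$, that is,
\begin{equation}\label{eq:stable}
h(V)-h(W)\geq2a(\dim W-\dim V).
\end{equation}
Thus every sublattice of $\cN:=\cN(F_J,W)$ has determinant at least $1$. Taking $V=F_J$ also gives
\begin{equation}\label{eq:ell}
H(W)\leq n^{3\delta r},\qquad\det\cN\leq n^{3\delta r},\qquad\ell:=\rk\cN\leq2\delta r/a.
\end{equation}

We claim that $W\subseteq V_i$ for all $i\notin J$. Let $d$ be the codimension of $W\cap V_i$ in $W$. By \eqref{eq:stable}, $f_a(W\cap V_i)\geq f_a(W)+ad$. So \eqref{eq:submod} and \eqref{eq:Vi} give
\[ g(J)\leq f_a(W+V_i)\leq f_a(V_i)-ad\leq g(J)+a/2-ad, \]
and hence $d=0$, as claimed. By \eqref{eq:xi}, $\|P_Wc_i\|\leq n^{a/2}$.

The lattice $P_W\Z^J$ has at most $\exp(2n^{3/4})$ vectors of length at most $n^{a/2}$. Indeed, their projections to $F_J$ lie in $(F_J\cap\Z^J)^*$, so they take at most $\exp(n^{3/4})$ values by Lemma~\ref{lem:robust}(b). Two vectors with the same projection differ by an element of $\cN$ of length at most $2n^{a/2}$, and by \eqref{eq:RM} there are fewer than $\exp(n^{3/4})$ of these.

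Let $U$ be the span of $W^\perp\cap\R^J$ and the vectors $\xi_i$, $i\notin J$. It is determined by $J$, $W$ and the pairs $(q_i,P_Wc_i)$. Given $(J,W)$, these pairs can be chosen in $\exp(O(n^{7/4}))=\exp(o(r^2))$ ways, so \eqref{eq:JW} gives $|\cU_r|\leq\exp(400ar^2)$. The codimension of $U$ is $\dim W\geq r$, and $H(U)\leq H(W)(2n^{a/2})^n\leq n^n$.

\smallskip
\emph{Step 4: covering the torus.} By \eqref{eq:xi} we have $F^\perp=U+W'$, where $W'=W\cap F_J^\perp$ is the span of $\cN$. Also $\cN\subseteq P_W\Z^J\subseteq\Z^n+U$. So it suffices to find a small $\eps$-net in $W'/\cN$. Take a maximal $\eps$-separated set. Since $\cN$ has no nonzero vector of length less than $1$, the open balls of radius $\eps/2$ about its points are embedded and disjoint. Each has volume at least $(\eps/n)^\ell$, so the set has at most $(n/\eps)^\ell\det\cN$ points. Now use \eqref{eq:ell}.
\end{proof}

We need two simple properties of a typical binary matrix. The first appears in \cite{OA1,OA2}.

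\begin{lemma}\label{lem:typical}
W.o.p., the following hold.
\begin{enumerate}[\rm(a)]
\item The corank of $A$ is at most $n^{3/5}$ over $\Q$ and over every $\F_p$.
\item All but at most $m=\lceil n^{9/10}\rceil$ singular values of $A$ exceed $n^{1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Over any field, a symmetric matrix of corank $c$ has a nonsingular principal submatrix of order $n-c$: take the indices of a basis of the column space. The Schur complement vanishes, so the complementary $c\times c$ block is determined by the other entries. The probability of corank $c$ is therefore at most $\binom nc2^{-\binom c2}$. Sum over $c>n^{3/5}$, over $\Q$, and over the primes $p\leq n^{n/2}$. For larger $p$ the rank equals the rank over $\Q$, by Hadamard's inequality.

(b) The restricted invertibility theorem, in the form of Spielman and Srivastava \cite[Theorem 2]{SS}, implies the following. If $v_1,\ldots,v_n\in\R^m$ and $\sum v_iv_i^T$ is the identity, then some $\lfloor m/4\rfloor$ of the $v_i$ have a Gram matrix with least eigenvalue at least $m/(4n)$.

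If (b) fails, apply this to the vectors $P_Ve_i$, where $V$ is spanned by $m$ orthonormal eigenvectors with eigenvalues in $[-n^{1/3},n^{1/3}]$. We obtain a set $I$ of size $\lfloor m/4\rfloor$ such that every $z\in\R^I$ extends to $v\in\R^n$ with
\[ \|v\|\leq2n^{1/20}\|z\|\qquad\text{and}\qquad\|Av\|\leq n^{1/3}\|v\|. \]
Suppose that $A$ and $A'$ agree outside $I\times I$ and both have this property. Let $D$ be the $I\times I$ block of $A-A'$. Extending $z$ for $A$ and $z'$ for $A'$ gives
\[ |z'^TDz|=|v'^TAv-v^TA'v'|\leq8n^{13/30}\|z\|\|z'\|. \]
Hence $\sum D_{ij}^2\leq64|I|n^{13/15}=o(|I|^2)$. So, given the entries outside $I\times I$, the property confines the block to a Hamming ball of radius $o(|I|^2)$. This has probability $2^{-\Omega(n^{9/5})}$, and there are at most $2^n$ choices of $I$.
\end{proof}

The last ingredient is proved in Section~\ref{sec:fourier}. Put $\eps_0=\exp(-n^{1/20})$. Call a finite set $\cY\subseteq\T^n$ \emph{spread} if, for every $y\in\cY$ and every integer $1\leq t\leq\exp(n^{1/50})$, at most $e^n$ points $y'\in\cY$ satisfy $\|t(y-y')\|_\infty<n^{-2}$.

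\begin{lemma}\label{lem:fourier}
Fix $\tau\in(0,1)$, and then a sufficiently small $\delta>0$. W.o.p., the following holds for every $\delta$-robust set, with span $F$ say. If $\cY$ is spread and all $y\in\cY$ satisfy
\begin{equation}\label{eq:Y}
\|Ay\|_\infty\leq\eps_0\qquad\text{and}\qquad\dist(y,\T_{F^\perp})\leq\eps_0,
\end{equation}
then $|\cY|<n^{\tau n}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
We may assume that $\tau\leq1/10$. Take $\delta\leq\tau/100$ small enough for Lemma~\ref{lem:fourier} to hold with $\tau/2$ in place of $\tau$. Suppose that $A$ is nonsingular and satisfies Lemmas~\ref{lem:typical} and~\ref{lem:fourier}. If (i) or (ii) fails, then Lemma~\ref{lem:robust}(a) gives a robust set $S$ of differences of the offending points. Let $F$ be its span and $L$ the lattice it generates. In each case we reach a contradiction by finding a spread set of size at least $n^{\tau n/2}$ that satisfies \eqref{eq:Y}.

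Suppose that (i) fails, so that $L\subseteq K$. The group $K^*/\Z^n\subseteq\T^n$ has order at least $n^{\tau n}$. Its elements satisfy $Ay=0$ and, as characters of $\Z^n$, vanish on $L$. Let $\cY$ be the subgroup vanishing on $F\cap\Z^n$. Then $\cY\subseteq\T_{F^\perp}$, and by Lemma~\ref{lem:robust}(b) its index is at most
\[ [F\cap\Z^n:L]\leq\det L\leq n^{3\delta n}. \]
So $|\cY|\geq n^{\tau n/2}$. If $Ay=0$ in $\T^n$ and $\|y\|_\infty<n^{-2}$, then the small lift of $y$ lies in $\ker A$, so $y=0$. By Lemma~\ref{lem:typical}(a), the group $A^{-1}\Z^n/\Z^n$ has at most $n^{3/5}$ generators, so at most $t^{n^{3/5}}\leq e^n$ of its elements are killed by any given $t\leq\exp(n^{1/50})$. Thus $\cY$ is spread.

Suppose that (ii) fails, so that $\|A^{-1}x\|_\infty\leq2$ on $S$. Let the columns of $Q$ be an orthonormal basis of $F$, and let $\Phi x=(x,A^{-1}x)$. By Lemma~\ref{lem:robust}(b),
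\[ \det(\mathrm{Id}+Q^TA^{-2}Q)^{1/2}=\det\Phi(L)/\det L\leq n^{3\delta n}. \]
Hence $\det(A^2+P_F)^{1/2}\leq n^{3\delta n}|\det A|\leq n^{n/4+3\delta n}$. Let $0<s_1^2\leq\cdots\leq s_n^2$ be the eigenvalues of $A^2+P_F$, where $s_i>0$, with orthonormal eigenvectors $u_i$. By Lemma~\ref{lem:typical}(b), $s_i\geq n^{1/3}$ for $i>m$. Therefore $s_1\cdots s_m\leq n^{-n/15}$, and the set
\[ \cY=\Big\{\sum_{i\leq m}b_iu_i:\ b_i\in\Z,\ 0\leq b_i\leq\frac{\eps_0}{ns_i}\Big\}\subseteq\R^n \]
has size at least $n^{n/15}(\eps_0/n)^m\geq n^{n/20}$. Its points satisfy $\|Ay\|^2+\|P_Fy\|^2\leq\eps_0^2$, which gives \eqref{eq:Y}. Suppose that $y,y'\in\cY$, $1\leq t\leq\exp(n^{1/50})$, $z\in\Z^n$ and $\|t(y-y')-z\|_\infty<n^{-2}$. Then $\|Az\|_\infty\leq2t\eps_0+1/n<1$, so $z=0$. It follows that $\|y-y'\|<1$, and so $y=y'$. Thus $\cY$ embeds in $\T^n$ as a spread set.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

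We first prove Lemma~\ref{lem:redux} and deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:count}.

\begin{proof}[Proof of Lemma~\ref{lem:redux}]
By Lemma~\ref{lem:typical}(a), we may assume that the corank $c$ of $A$ satisfies $k\leq c\leq n^{3/5}$. Let the columns of an $n\times c$ matrix $V$ be a basis of the kernel. Choose a set $I$ of $c$ rows whose determinant is largest in absolute value, and change basis so that these rows form the identity. By Cramer's rule, all entries of $V$ lie in $[-1,1]$.

Let $B=A_{I^c,I^c}$ and $X=A_{I^c,I}$. The columns of $A$ in $I$ are combinations of the other columns, and likewise for rows, so $\rk B=\rk A$ and $B$ is nonsingular. The equation $AV=0$ gives $B^{-1}X=-V_{I^c}$ and $X^TB^{-1}X=A_{I,I}$. So the first $k$ columns of $X$ are admissible for $B$. For fixed $I$, this has probability at most $2^{-k(n-c)}E_{n-c,k}$. Finally, $\sum_{c\leq n^{3/5}}\binom nc2^{kc}\leq2^{n^{2/3}}$.
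\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta<1/3$ be as in Theorem~\ref{thm:count}. With $k=1$, that theorem and Lemma~\ref{lem:redux} give, for all large $n$,
\[ p_n\leq2^{-0.96n}+2^{-0.1n}\max_{n-n^{3/5}-1\leq m<n}p_m. \]
By induction, $p_n=O(2^{-0.95n})$. Theorem~\ref{thm:count} now gives $E_{n,k}\leq2^{kn^{1-\delta}}+3$ for large $n$, and so by Lemma~\ref{lem:redux},
\begin{equation}\label{eq:binary}
\PP(\rk A_n\leq n-k)\leq2^{-kn+n^{1-\delta/2}}.
\end{equation}
The zero diagonal is the case of $G(n,1/2)$.

For $M_n$, condition on the first row. Multiply by the corner entry and conjugate by a diagonal sign matrix, so that the first row consists of ones. The remaining entries on and above the diagonal are still independent uniform signs. The Schur complement of the corner is $-2$ times a uniformly random symmetric $\{0,1\}$ matrix of order $n-1$, and it has the same corank as $M_n$. Condition on its diagonal and apply \eqref{eq:binary}. The theorem follows with $\delta/3$ in place of $\delta$.
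\end{proof}

We turn to Theorem~\ref{thm:count}. For nonsingular $A$, write
\[ \Gamma=\Z^n/A\Z^n\cong\bigoplus_{i\geq1}\Z/d_i\Z,\qquad d_{i+1}\mid d_i,\qquad\Delta_m=d_{m+1}d_{m+2}\cdots. \]
Here $|\Gamma|=|\det A|\leq n^{n/2}$. We identify subgroups of $\Gamma$ with lattices between $A\Z^n$ and $\Z^n$. The formula $b(x,y)=x^TA^{-1}y\bmod1$ defines a nondegenerate symmetric pairing on $\Gamma$. Call $x$ \emph{isotropic} if $b(x,x)=0$.

\begin{lemma}\label{lem:cyclic}
The isotropic elements of $\Gamma$ lie in a subgroup of index at least $(d_1/d_2)^{1/2}$.
\end{lemma}

\begin{proof}
Write $\Gamma=\langle g\rangle\oplus\Gamma'$, where $g$ has order $d_1$ and $d_2\Gamma'=0$. Put $D=d_1/d_2$. The character $b(d_2g,\cdot)$ has order $D$ and vanishes on $\Gamma'$, so $d_2b(g,g)$ has order $D$. If $x\in cg+\Gamma'$ is isotropic, then $0=d_2b(x,x)=c^2d_2b(g,g)$, and so $D\mid c^2$. Thus $c$ is divisible by $D_0=\prod_pp^{\lceil v_p(D)/2\rceil}$, which divides $d_1$ and is at least $\sqrt D$. The subgroup $\langle D_0g\rangle\oplus\Gamma'$ has index $D_0$.
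\end{proof}

Let $\Gamma[N]=\{x\in\Gamma:Nx=0\}$. Call $x\in\Z^n$ \emph{$\tau$-special} for $A$ if its class lies in a subgroup of the form $N\Gamma$ or $\Gamma[N]$ that has index at least $n^{\tau n}$.

\begin{lemma}\label{lem:special}
Fix $\tau,\eps>0$. W.o.p., either $A$ is singular or every integer translate of $\{0,1\}^n$ contains at most $2^{\eps n}$ vectors that are $\tau$-special.
\end{lemma}

\begin{proof}
By the divisor bound \cite[Theorem 317]{HW}, $|\Gamma|$ has $2^{O(n)}$ divisors. Each prime contributes a factor of at most $n^2$ to this count. Grouping the primes greedily, we can write $|\Gamma|=D_1\cdots D_s$ with $s=O_\eps(1)$, where the $D_i$ are pairwise coprime and each has at most $2^{\eps n/2}$ divisors. Let $\Gamma=\bigoplus\Gamma_i$ be the corresponding decomposition.

With $N_i=\gcd(N,D_i)$, we have $N\Gamma=\bigoplus N_i\Gamma_i$ and $\Gamma[N]=\bigoplus\Gamma_i[N_i]$. If one of these subgroups has index at least $n^{\tau n}$, then for some $i$ its $i$th summand has index at least $n^{\tau n/s}$ in $\Gamma_i$. Enlarge the subgroup by replacing each other summand by the whole of $\Gamma_j$. This shows that the special vectors are covered by at most $2s2^{\eps n/2}$ subgroups of index at least $n^{\tau n/s}$. Apply Theorem~\ref{thm:lattice}(i) to each of them.
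\end{proof}

The next lemma gives a weak bound on $N_k(A)$ when $d_1$ is large. It uses decoupling, as in \cite{CTV}.

\begin{lemma}\label{lem:weak}
Fix $k\geq1$ and $\sigma>0$. W.o.p., if $A$ is nonsingular and $d_1\geq n^{2\sigma n}$, then $N_k(A)\leq2^{0.85n}$.
\end{lemma}

\begin{proof}
Put $\eps=1/(100k)$, and call $x$ \emph{small} if its order $N$ in $\Gamma$ is at most $n^{\sigma n}$. A small $x$ lies in $\Gamma[N]$, which has index $|N\Gamma|\geq d_1/N\geq n^{\sigma n}$. By Lemma~\ref{lem:special}, we may assume that each integer translate of the cube contains at most $2^{\eps n}$ small vectors. If $w$ is not small, then the kernels of $b(w,\cdot)$ and $b(2w,\cdot)$ have index at least $n^{\sigma n}/2$. By Theorem~\ref{thm:lattice}(i), we may assume that each of their cosets contains at most $2^{\eps n}$ points of the cube.

Let $\theta$ be the proportion of $\{0,1\}^n$ that is isotropic. Take independent uniform $\{0,1\}$ vectors $x,x',y$, with $x,x'$ supported on the first $\lfloor n/2\rfloor$ coordinates and $y$ on the others. By Cauchy--Schwarz, $x+y$ and $x'+y$ are both isotropic with probability at least $\theta^2$. In that case $w=x-x'$ satisfies
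\[ b(2w,y)=b(x',x')-b(x,x). \]
The probability that $w$ is small is at most $2^{\eps n-\lfloor n/2\rfloor}$. Given $x,x'$ with $w$ not small, the same bound holds for the probability that $y$ satisfies this equation. Hence $\theta^2\leq2^{\eps n-n/2+2}$, and at most $2^{0.8n}$ points of the cube are isotropic.

There are at most $2^{\eps kn}$ tuples of small vectors. In any other admissible tuple, some $x_i$ is isotropic and not small, and the other vectors lie in the kernel of $b(x_i,\cdot)$. So
\[ N_k(A)\leq2^{\eps kn}+k2^{0.8n}2^{\eps(k-1)n}\leq2^{0.85n}.\qedhere \]
\end{proof}

It remains to show that $\Gamma$ is unlikely to be far from cyclic. Call $A$ \emph{$c$-delocalised} if there is a probability measure $\pi$ on $[n]$ such that, for every prime $p$, the support of each nonzero vector in the kernel of $A$ over $\F_p$ has $\pi$-measure at least $c$.

\begin{lemma}\label{lem:deloc}
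For each $k\geq1$ there is $c>0$ such that the probability that $A$ is nonsingular but not $c$-delocalised is at most $2^{-2kn}$.
\end{lemma}

\begin{proof}
Put $s=4k$ and let $\eta>0$ be small in terms of $k$. Call a nonzero kernel vector, modulo any prime, \emph{sparse} if its support has size at most $\eta n$. Suppose that some nonempty set of at most $s$ indices meets the support of every sparse kernel vector. Then we may take $\pi$ to be the average of the uniform measures on this set and on $[n]$, with $c=\min\{\eta,1/s\}/2$.

Otherwise we can choose, for $l=1,\ldots,s$ in turn, a prime $p_l$, a set $C_l$ of at most $\eta n$ columns that is minimally dependent modulo $p_l$ and avoids $i_1,\ldots,i_{l-1}$, and an index $i_l\in C_l$. If $A$ is nonsingular, there is a set $R_l$ of at most $2\eta n$ rows such that $A_{R_l,C_l}$ has rank $|C_l|$ over $\Q$ and rank $|C_l|-1$ over $\F_{p_l}$.

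Fix the $C_l$, $R_l$ and $i_l$. Put $R=\bigcup_l(C_l\cup R_l)$ and reveal $A_{R,R}$. Each $p_l$ divides a revealed nonzero minor, so there are at most $n^2$ choices for it. Given $p_l$, the kernel vector $z_l$ with support $C_l$ is determined up to a scalar. The restrictions to $R$ of the rows outside $R$ are independent and uniform, and each must be orthogonal to $z_l$ modulo $p_l$ for all $l$. These equations are triangular in the entries $i_1,\ldots,i_s$, so a row satisfies them with probability at most $2^{-s}$. The total probability is at most
\[ \bigg(n^3\binom n{\leq2\eta n}^2\bigg)^s2^{-s(1-3s\eta)n}\leq2^{-sn/2}, \]
provided that $\eta$ is small enough.
\end{proof}

\begin{lemma}\label{lem:delete}
Let $A$ be nonsingular and $c$-delocalised. Let $m$ be $1$ or an even number less than $n$, and suppose that $\Delta_m>1$. Then there are a set $I\subseteq[n]$ with $m/2\leq|I|\leq m$ and an integer $N$ such that, with $B=A_{I^c,I^c}$, every column of $A_{I^c,I}$ lies in the lattice $B\Z^{I^c}+N\Z^{I^c}$, and this lattice has index at least $\Delta_m^{c^m}$. If $m$ is even, $B$ can be taken to be nonsingular.
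\end{lemma}

\begin{proof}
Give each prime $p\mid\Delta_m$ the weight $v_p(\Delta_m)\log p$, and put $q_p=p^{v_p(d_m)}>1$. Call $p$ \emph{good} for $I$ if, modulo $q_p$, each column of $A$ in $I$ is an integer combination of the columns outside $I$. We start from $I=\emptyset$, for which all these primes are good, and add one index at a time.

Suppose that each good prime $p$ has a vector $z_p\in\Z^n$ with
\begin{equation}\label{eq:zp}
Az_p\equiv0\pmod{q_p},\qquad(z_p)_I\equiv0\pmod{q_p},\qquad z_p\not\equiv0\pmod p.
\end{equation}
Averaging over $\pi$, we find an index $i$ such that the primes with $p\nmid(z_p)_i$ carry at least a proportion $c$ of the weight of the good primes. Necessarily $i\notin I$, and these primes are good for $I\cup\{i\}$.

The kernel of $A$ modulo $q_p$ contains a copy of $(\Z/q_p\Z)^m$. While $|I|<m$, this copy contains an element of order $q_p$ that vanishes on $I$, which gives \eqref{eq:zp}. We take $\lceil m/2\rceil$ steps in this way, and stop if $m=1$.

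If $m$ is even, then $B$ now has corank at most $m/2$ over $\Q$. As long as $B$ is singular, take a primitive integer vector $u\in\ker B$ and extend it by zeros on $I$. For good $p$, the rows of $A$ in $I$ are combinations of the other rows modulo $q_p$, so $z_p=u$ satisfies \eqref{eq:zp}. The index $i$ that we then add has $u_i\neq0$, so its deletion preserves the rank of $B$ and lowers the corank by one. After at most $m/2$ further steps, $B$ is nonsingular.

At the end, the good primes have total weight at least $c^m\log\Delta_m$. Let $N$ be the product of their $q_p$. By the Chinese remainder theorem, the columns of $A_{I^c,I}$ lie in $B\Z^{I^c}+N\Z^{I^c}$. The index of this lattice is the size of the kernel of $B$ modulo $N$. For good $p$, the kernel of $A$ modulo $q_p$ has $q_p^mp^{v_p(\Delta_m)}$ elements. At least $p^{v_p(\Delta_m)}$ of them vanish on $I$, and these restrict to distinct kernel vectors of $B$ modulo $q_p$. Multiplying over the good primes gives the bound on the index.
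\end{proof}

\begin{lemma}\label{lem:rare}
For fixed $k\geq1$,
\begin{align*}
\PP\big(\det A\neq0,\ \Delta_1\geq n^{n/16}\big)&\leq np_{n-1}+2^{-0.95n},\\
\PP\big(\det A\neq0,\ \Delta_{4k}\geq n^{n/16}\big)&\leq2^{-kn}.
\end{align*}
\end{lemma}

\begin{proof}
Let $m\in\{1,4k\}$. By Lemma~\ref{lem:deloc}, at a cost of $2^{-2kn}$ we may assume that $A$ is $c$-delocalised. Take $I$ and $B$ from Lemma~\ref{lem:delete}. If $B$ is nonsingular, then all columns of $A_{I^c,I}$ are $(c^m/16)$-special for $B$. For fixed $I$, these columns are uniform and independent of each other and of the binary matrix $B$. By Lemma~\ref{lem:special} with $\eps=1/100$, the probability that $B$ is nonsingular and they are all special is at most
\[ 2^{-0.99|I|(n-|I|)}+2^{-\omega(n)}. \]
There are at most $n^m$ choices of $I$, and $|I|\geq2k$ when $m=4k$. The matrix $B$ can be singular only when $m=1$, and this possibility contributes at most $np_{n-1}$.
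\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $\delta$ be given by Theorem~\ref{thm:lattice} with $\tau=1/32$; it does not depend on $k$. Put $\sigma=1/(64k)$. Since $N_k(A)\leq2^{kn}$, matrices that violate Theorem~\ref{thm:lattice} or Lemma~\ref{lem:weak} contribute $o(1)$ to $\E N_k(A)$. Let $A$ be any other nonsingular matrix.

If $|\det A|\leq n^{n/4}$, then $N_k(A)\leq2^{kn^{1-\delta}}$ by Theorem~\ref{thm:lattice}(ii). If $d_1/d_2\geq n^{n/16}$, the same bound follows from Lemma~\ref{lem:cyclic} and Theorem~\ref{thm:lattice}(i).

Suppose that neither condition holds. Then $\Delta_1^2\geq d_2|\det A|/d_1\geq n^{3n/16}$. By Lemmas~\ref{lem:weak} and~\ref{lem:rare}, those matrices that also have $d_1\geq n^{2\sigma n}$ contribute at most
\[ 2^{0.85n}\big(np_{n-1}+2^{-0.95n}\big). \]
The rest have $\Delta_{4k}\geq|\det A|/d_1^{4k}\geq n^{n/8}$, so by Lemma~\ref{lem:rare} they contribute at most $2^{kn}2^{-kn}=1$. Adding the contributions completes the proof.
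\end{proof}

\section{Proof of Lemma~\ref{lem:fourier}}\label{sec:fourier}

The plan is to extract from $\cY$ a tuple $y_1,\ldots,y_j$ with no approximate linear relation, and then to show that $A$ is very unlikely to nearly annihilate such a tuple. Call $(y_1,\ldots,y_j)\in(\T^n)^j$ \emph{$(T,\beta)$-free} if
\[ \|t_1y_1+\cdots+t_jy_j\|^2\geq\beta n\qquad\text{for all nonzero }t\in\{-T,\ldots,T\}^j. \]
This is a toral form of the least common denominator condition of Rudelson and Vershynin \cite{RV}.

\begin{lemma}\label{lem:dyadic}
For each $\tau\in(0,1)$ there is $\beta\in(0,\tau]$ such that the following holds. Let $T,j$ be positive integers with $(4T)^j\leq e^{\beta n/32}$, and let $\cB\subseteq\T^n$ be finite. Suppose that, for each $1\leq t\leq T$, the set $t\cB=\{ty:y\in\cB\}$ contains at least $n^{\tau n/2}$ points at pairwise $\ell_\infty$ distance at least $n^{-2}$. Then there is a $(T,\beta)$-free $j$-tuple, each of whose members is a sum of at most $Tn^2$ elements of $\cB$, with repetition allowed.
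\end{lemma}

\begin{proof}
Fix $t$, and let $\cD\subseteq t\cB$ be the separated set in the hypothesis. Put $\kappa=\lfloor2\log_2n\rfloor$. For $0\leq i\leq\kappa$, choose a maximal subset $\cD_i$ of $2^i\cD$ with pairwise $\ell_\infty$ distances at least $1/8$. Label each $y\in\cD$, for each $i$, by a point of $\cD_i$ at distance less than $1/8$ from $2^iy$.

If $y$ and $y'$ have the same labels, then $\|2^i(y-y')\|_\infty<1/4$ for all $i\leq\kappa$. Doubling an element of $\T$ of norm less than $1/4$ doubles its norm. So $\|y-y'\|_\infty<2^{-\kappa}/4<n^{-2}$, and $y=y'$. Hence $\prod_i|\cD_i|\geq n^{\tau n/2}$, and some $i=i(t)$ has $|\cD_i|\geq2^{\tau n/5}$.

Consider the points of $\cD_i$ in an open Euclidean ball of radius $\sqrt{\beta n}$. Each differs from the centre by at least $1/16$ in at most $256\beta n$ coordinates. Record these coordinates and, for each, which of the arcs $[u/8,(u+1)/8)$ contains the entry. By separation, the record determines the point. So if $\beta$ is small enough, the ball contains at most
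\[ \sum_{u\leq256\beta n}\binom nu8^u\leq2^{\tau n/10} \]
points of $\cD_i$. Let $z_t$ be a random element of $\cB$ for which $2^{i(t)}tz_t$ is uniform on $\cD_{i(t)}$. Then $2^{i(t)}tz_t$ lies in any given ball of radius $\sqrt{\beta n}$ with probability at most $2^{-\tau n/10}$.

Take the $z_t$ independent, and let $y_1,\ldots,y_j$ be independent copies of $\sum_{t=1}^T2^{i(t)}z_t$. Given a nonzero $(t_1,\ldots,t_j)\in\{-T,\ldots,T\}^j$, pick $l$ with $t_l\neq0$, and condition on everything except the variable $z_{|t_l|}$ in $y_l$. This shows that $\|t_1y_1+\cdots+t_jy_j\|^2<\beta n$ with probability at most $2^{-\tau n/10}$. Since $(2T+1)^j2^{-\tau n/10}<1$, some outcome is free.
\end{proof}

The small ball estimate is a Fourier argument in the style of Hal\'asz \cite{Hal}.

\begin{lemma}\label{lem:smallball}
Fix $\beta>0$. Let $\sqrt n\leq r\leq n$, $T\geq5$ and $\eps=1/(4T)$, and suppose that $\eps^{-j}\leq e^{\beta r/32}$. If $(y_1,\ldots,y_j)$ is $(T,\beta/4)$-free, then
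\[ \PP\big(\|Ay_l\|_\infty\leq2\eps\text{ for all }l\big)\leq(20\eps)^{j(n-r/2)}. \]
\end{lemma}

\begin{proof}
Let $Y_i\in\T^j$ consist of the $i$th coordinates of $y_1,\ldots,y_j$. Choose $J\subseteq[n]$ by including each index independently with probability $r/(4n)$. We have $|\cos\pi\theta|\leq e^{-2\|\theta\|^2}\leq1-\|\theta\|^2$ for $\theta\in\T$. So, for nonzero $t\in\{-T,\ldots,T\}^j$,
\[ \E_J\prod_{i\in J}|\cos\pi\langle t,Y_i\rangle|\leq\exp\Big(-\frac r{4n}\sum_{i=1}^n\|\langle t,Y_i\rangle\|^2\Big)\leq e^{-\beta r/16}. \]
The sum of these expectations over nonzero $t$ is at most $\eps^{-j}e^{-\beta r/16}=o(1)$. By Markov's inequality we can fix $J$ such that $|J|\leq r/2$ and, including now the term $t=0$,
\[ \sum_{\|t\|_\infty\leq T}\ \prod_{i\in J}|\cos\pi\langle t,Y_i\rangle|\leq2. \]

The Fej\'er kernel $\sum_{|t|<T}(1-|t|/T)e^{2\pi\mathrm it\theta}$ is nonnegative, and is at least $4T/\pi^2\geq1/(10\eps)$ when $\|\theta\|\leq2\eps$. Taking a product of $j$ such kernels shows that, for independent uniform $x_i\in\{0,1\}$ and any $z\in\T^j$,
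\[ \PP\Big(\Big\|z+\sum_{i\in J}x_iY_i\Big\|_\infty\leq2\eps\Big)\leq2(10\eps)^j\leq(20\eps)^j. \]
Now condition on all entries of $A$ except those in the block $J^c\times J$ and its transpose. The rows outside $J$ are then independent, and this bound applies to each of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
Take $\beta$ from Lemma~\ref{lem:dyadic}, put $a=10^{-6}\beta$, and let $\delta\leq a\tau/1000$. For each integer $r$ with $n^{1-\delta}/2\leq r\leq n$, set
\[ T=\lceil n^{16n/r}\rceil,\qquad\eps=\frac1{4T},\qquad j=\Big\lfloor\frac{\beta r}{32\log(1/\eps)}\Big\rfloor. \]
Then
\begin{equation}\label{eq:param}
\frac{16n\log n}r\leq\log\frac1\eps\leq\frac{17n\log n}r,\qquad\frac{\beta r}{50}\leq j\log\frac1\eps\leq\frac{\beta r}{32}.
\end{equation}
In particular, $\eps\leq n^{-16}$, $T\leq\exp(n^{1/50})$ and $\eps_0\leq\eps^3/4$. For $U\in\cU_r$, call a $(T,\beta)$-free $j$-tuple a \emph{witness} for $U$ if
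\begin{equation}\label{eq:witness}
\|Ay_l\|_\infty\leq\eps\qquad\text{and}\qquad\dist(y_l,\T_U)\leq\eps\qquad\text{for all }l.
\end{equation}

We first show that a counterexample gives a witness. Let $F$ be the span of a robust set, with $\dim F=r$, and let $\cY$ be a spread set that satisfies \eqref{eq:Y} and has $|\cY|\geq n^{\tau n}$. Take $U\in\cU_r$ from Lemma~\ref{lem:container}. By \eqref{eq:param}, the number of translates of $\T_U$ needed at radius $\eps^3/4$ is at most
\[ n^{3\delta r}\eps^{-8\delta r/a}\leq n^{140\delta n/a}\leq n^{\tau n/3}. \]
So at least $n^{2\tau n/3}$ points of $\cY$ lie within distance $\eps^3/2$ of a single translate. Subtract one of these points from all of them. We obtain a spread set $\cB$ of the same size whose points satisfy $\|Ay\|_\infty\leq\eps^3$ and $\dist(y,\T_U)\leq\eps^3$.

Since $\cB$ is spread, for each $t\leq T$ we can greedily choose $e^{-n}|\cB|\geq n^{\tau n/2}$ points of $t\cB$ at pairwise $\ell_\infty$ distance at least $n^{-2}$. Lemma~\ref{lem:dyadic} now gives a $(T,\beta)$-free tuple. It satisfies \eqref{eq:witness} because $Tn^2\eps^3\leq\eps$.

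It remains to bound the probability that a fixed $U\in\cU_r$ has a witness. Let $\Omega\subseteq(\T^n)^j$ be the set of $(T,\beta/4)$-free tuples whose members are all within distance $2\eps$ of $\T_U$. This set does not depend on $A$. The $2\eps$-neighbourhood of $\T_U$ has measure at most $H(U)(4\eps)^{n-\dim U}$, so $\Omega$ has measure at most $(n^n(4\eps)^r)^j$. Let $\Omega_A\subseteq\Omega$ consist of the tuples with $\|Ay_l\|_\infty\leq2\eps$ for all $l$.

If every coordinate of a witness is changed by at most $\eps/n^2$, the result lies in $\Omega_A$. (For freeness, note that each $\sum t_ly_l$ moves by at most $\sqrt n\,jT\eps/n^2=o(1)$.) So if there is a witness, then $\Omega_A$ has measure at least $(\eps/n^2)^{nj}$. By Markov's inequality, Lemma~\ref{lem:smallball} and \eqref{eq:param}, this has probability at most
\[ \Big(n^n(4\eps)^r(20\eps)^{n-r/2}(n^2/\eps)^n\Big)^j\leq\big(80^nn^{3n}\eps^{r/2}\big)^j\leq\eps^{rj/4}\leq e^{-\beta r^2/200}. \]
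Finally, $|\cU_r|\leq e^{400ar^2}=e^{\beta r^2/2500}$. Summing over $U$ and over $r\geq n^{1-\delta}/2$, the probability of a counterexample is $\exp(-\Omega(n^{2-2\delta}))=2^{-\omega(n)}$.
\end{proof}

\end{document}
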